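\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\title{The neutral scalars of the type-II 2HDM+S\\ with general mixing and a general potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The exclusion regions of the type-II 2HDM+S were recently mapped for a $\mathbb Z_3$ potential, mostly with one mixing angle at a time. We enlarge these regions with limits that hold for every singlet potential, and extend them to four arbitrary mixing angles. We derive necessary and sufficient conditions for a set of masses and angles to come from a bounded and unitary potential, and likewise from a potential with an absolutely stable vacuum. For doublet masses of 800 GeV and $\tan\beta=5$, every potential in the one-angle scenarios obeys $|\sin\alpha_{HS}|<0.20$ for a 1.5 TeV $h_S$ and $|\sin\alpha_{AS}|<0.34$ for a 300 GeV $A_S$. Both limits are optimal to 3\%. Together with $B\to X_s\gamma$, the maximal-mixing benchmark for $H\to ZA_S$ is excluded at all doublet masses for $\tan\beta\ge1.6$. In the $\mathbb Z_3$ model, $H$--$h_S$ mixing alone cannot give a branching fraction above 10\% for $A\to Zh_S$. All results are analytic.
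\end{abstract}

\section{Introduction}

The properties of the 125 GeV Higgs boson agree with the Standard Model (SM), but dark matter and the baryon asymmetry suggest that the scalar sector may be larger. The Two-Higgs-Doublet Model with a complex singlet (2HDM+S) is a well-motivated extension \cite{BS,Z3}. It contains three CP-even states $h,H,h_S$, two CP-odd states $A,A_S$ and a charged pair $H^\pm$. Singlet-like states open the exotic decays $A\to Zh_S$ and $H\to ZA_S$, which can be tested at the LHC \cite{AZH}.

Li, Li, Su and Su \cite{LLSS} obtained the 95\% C.L. exclusion regions of the type-II model in terms of masses and mixing angles, in five benchmark cases with at most one non-zero angle. They found that the exotic channels cover much of the range $1<\tan\beta<7$, where the conventional channels are weak. Their limits fade when either the doublet or the singlet becomes heavy, and generic mixing was left for future work. Theoretical constraints were not included in their exclusion regions, on the grounds that they depend on the potential.

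Such constraints are well understood in smaller models. For the 2HDM, their impact on exotic decays was studied in Ref.~\cite{KNS}, at large $\tan\beta$ in Ref.~\cite{Broggio}, and for $\lambda_5=0$ in Ref.~\cite{BDPR}. With one pseudoscalar singlet, they are known to limit the mass splitting at fixed mixing angle \cite{GMN,ABDK}. These works are the closest to ours. For models with a CP-even singlet, the constraints have been imposed in scans of particular potentials \cite{Z3,N2HDM}. The general 2HDM+S study of Ref.~\cite{BS} left the vacuum structure open.

In this paper we remove the dependence on the potential. Freezing the singlet gives a 2HDM, whose known conditions must hold. We prove the converse by constructing potentials, including an absolutely stable one, for arbitrary masses and angles. We then derive closed-form limits that exclude regions left open in Ref.~\cite{LLSS}, and limits valid when all four angles are non-zero. We do not recompute any direct search, so the new regions are to be added to those of Ref.~\cite{LLSS}.

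Section~\ref{sec:th} sets up the model, and Section~\ref{sec:con} states the constraints. Section~\ref{sec:ph} gives the excluded regions, and Section~\ref{sec:end} concludes. The proofs are in the appendices.

\section{Theoretical framework}\label{sec:th}

The scalar fields are
\begin{equation}
\Phi_j=\begin{pmatrix}\chi_j^+\\ (v_j+\rho_j+i\eta_j)/\sqrt2\end{pmatrix},\qquad S=v_S+\frac{s+ia}{\sqrt2},
\end{equation}
with $v_1^2+v_2^2=v^2=(246\text{ GeV})^2$ and $t\equiv\tan\beta=v_2/v_1\ge1$. The potential conserves CP and reads
\begin{align}
V={}&m_{11}^2|\Phi_1|^2+m_{22}^2|\Phi_2|^2-m_{12}^2(\Phi_1^\dagger\Phi_2+\text{h.c.})+\frac{\lambda_1}{2}|\Phi_1|^4+\frac{\lambda_2}{2}|\Phi_2|^4\nonumber\\
&+\lambda_3|\Phi_1|^2|\Phi_2|^2+\lambda_4|\Phi_1^\dagger\Phi_2|^2+\frac{\lambda_5}{2}\big[(\Phi_1^\dagger\Phi_2)^2+\text{h.c.}\big]+V_S .\label{eq:V}
\end{align}
Here $V_S$ is an arbitrary renormalizable sum of terms containing $S$. ``Any potential'' will mean any potential of this form. The four symmetry classes listed in Ref.~\cite{LLSS} are special cases. The potentials that we construct break $\Phi_1\to-\Phi_1$ only softly, so the results also hold in that narrower class.

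Define $H_1=c_\beta\Phi_1+s_\beta\Phi_2$ and $H_2=s_\beta\Phi_1-c_\beta\Phi_2$. Let $\kappa_i$ and $\xi_i$ be the components of the CP-even state $h_i$ along $H_1$ and $H_2$. With the angles of Ref.~\cite{LLSS}, they are
\begin{equation}
\begin{array}{c|cc}
&\kappa_i&\xi_i\\\hline
H&c_{\beta-\alpha}c_{\alpha_{HS}}&s_{\beta-\alpha}c_{\alpha_{HS}}\\
h&s_{\beta-\alpha}c_{\alpha_{hS}}-c_{\beta-\alpha}s_{\alpha_{HS}}s_{\alpha_{hS}}&-c_{\beta-\alpha}c_{\alpha_{hS}}-s_{\beta-\alpha}s_{\alpha_{HS}}s_{\alpha_{hS}}\\
h_S&-s_{\beta-\alpha}s_{\alpha_{hS}}-c_{\beta-\alpha}s_{\alpha_{HS}}c_{\alpha_{hS}}&c_{\beta-\alpha}s_{\alpha_{hS}}-s_{\beta-\alpha}s_{\alpha_{HS}}c_{\alpha_{hS}}
\end{array}
\end{equation}
and they obey $\sum\kappa_i^2=\sum\xi_i^2=1$ and $\sum\kappa_i\xi_i=0$. The angle $\alpha_{AS}$ mixes the two CP-odd states. The reduced couplings are
\begin{equation}
c_{h_iuu}=\kappa_i-\xi_i/t,\quad c_{h_idd}=\kappa_i+\xi_it,\quad |c_{Ah_iZ}|=|c_{\alpha_{AS}}\xi_i|,\quad |c_{A_Sh_iZ}|=|s_{\alpha_{AS}}\xi_i| .
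\end{equation}

The six masses and four angles enter the doublet couplings through only five dimensionless combinations,
\begin{gather}
D=\sum_i\frac{m_{h_i}^2}{v^2}c_{h_idd}^2,\qquad U=\sum_i\frac{m_{h_i}^2}{v^2}c_{h_iuu}^2,\qquad E=\sum_i\frac{m_{h_i}^2}{v^2}c_{h_iuu}c_{h_idd},\nonumber\\
P=\frac{c_{\alpha_{AS}}^2m_A^2+s_{\alpha_{AS}}^2m_{A_S}^2}{v^2},\qquad C=\frac{m_{H^\pm}^2}{v^2}.
\end{gather}
Let $m_\phi^2s_\beta c_\beta$ be the effective value of $m_{12}^2$ at $S=v_S$, and set $\mu=m_\phi^2/v^2$. For any $V_S$ (Appendix~\ref{app:mass}),
\begin{equation}
\lambda_1=D-\mu t^2,\quad\lambda_2=U-\mu/t^2,\quad\lambda_3=E+2C-\mu,\quad\lambda_4=\mu+P-2C,\quad\lambda_5=\mu-P.\label{eq:lam}
\end{equation}
We also use
\begin{equation}
z=\frac{m_h^2}{v^2}=0.258,\qquad x=C-\sum_i\xi_i^2\frac{m_{h_i}^2}{v^2},\qquad y=C-P .
\end{equation}

Following Ref.~\cite{LLSS}, Case-III has only $\alpha_{HS}\ne0$ and Case-IV has only $\alpha_{AS}\ne0$, with $c_{\beta-\alpha}=0$ in both. These are the cases in which the exotic channels occur. The $\mathbb Z_3$ symmetry forbids $\lambda_5$, and so fixes $\mu=P$.

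\section{Constraints for a general potential}\label{sec:con}

We consider three tree-level conditions on the couplings in Eq.~\eqref{eq:lam}.

\begin{description}
\item[Boundedness from below] The 2HDM quartic terms are non-negative if and only if $\lambda_{1,2}\ge0$ and $\lambda_3+\min(0,\lambda_4-|\lambda_5|)\ge-\sqrt{\lambda_1\lambda_2}$. They are positive when these inequalities are strict \cite{BFB}. In our variables the conditions read
\begin{equation}
\lambda_1\ge0,\qquad\lambda_2\ge0,\qquad\mu-E-2\min(\mu,P,C)\le\sqrt{\lambda_1\lambda_2}.\label{eq:B}
\end{equation}

\item[Perturbative unitarity] We require $|a_0|\le1/2$ for high-energy scalar scattering. In the 2HDM this means that the numbers and matrices
\begin{equation}
\begin{gathered}
\lambda_3\pm\lambda_4,\qquad\lambda_3\pm\lambda_5,\qquad\lambda_3+2\lambda_4\pm3\lambda_5,\\
\begin{pmatrix}\lambda_1&\lambda_4\\\lambda_4&\lambda_2\end{pmatrix},\qquad
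\begin{pmatrix}\lambda_1&\lambda_5\\\lambda_5&\lambda_2\end{pmatrix},\qquad
\mathcal X=\begin{pmatrix}3\lambda_1&2\lambda_3+\lambda_4\\2\lambda_3+\lambda_4&3\lambda_2\end{pmatrix}
\end{gathered}\label{eq:U}
\end{equation}
all have norm at most $8\pi$ \cite{GI}.

\item[Vacuum stability] The global-minimum criterion of the 2HDM is known \cite{BFIS}. We use it in a form that is derived in Appendix~\ref{app:pot}:
\begin{equation}
\mu\ge0,\qquad E-\mu\le\sqrt{\lambda_1\lambda_2}.\label{eq:S}
\end{equation}
\end{description}

Our main result is that these conditions exhaust the corresponding constraints on the 2HDM+S spectrum. Fix $\tan\beta$, six positive masses and four arbitrary mixing angles.
\begin{enumerate}
\item[(i)] A bounded and unitary potential with this spectrum exists only if \eqref{eq:B} and \eqref{eq:U} hold for some $\mu$. It does exist if they hold for some $\mu$ with strict inequalities in \eqref{eq:B}.
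\item[(ii)] A potential with this spectrum at a global minimum exists if and only if \eqref{eq:B} and \eqref{eq:S} hold for some $\mu$.
\item[(iii)] The potential constructed for (ii) is also unitary if \eqref{eq:U} holds at the same $\mu$ and its portal couplings $b,b'$, given in Eq.~\eqref{eq:portal}, satisfy
\begin{equation}
b^2+b'^2\le\pi\,(8\pi-\|\mathcal X\|).\label{eq:iii}
\end{equation}
\end{enumerate}
Each of \eqref{eq:B}, \eqref{eq:U} and \eqref{eq:S} is convex in $\mu$. A scan over the singlet potential is therefore replaced by an intersection of intervals in one variable. Statement (iii) is only a sufficient condition.

Two consequences contain no potential parameter and hold for all angles. First, unitarity gives (Appendix~\ref{app:mass})
\begin{equation}
|x|\le8\pi/3,\qquad|y|\le8\pi/3.\label{eq:univ}
\end{equation}
Second, the diagonal entry of $\mathcal X$ gives $\lambda_1\le8\pi/3$, that is, $\mu\ge\mu_0\equiv(D-8\pi/3)/t^2$. Since $\mu-\sqrt{\lambda_1\lambda_2}$ increases with $\mu$, Eq.~\eqref{eq:B} then implies
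\begin{equation}
2\min(P,C)\ \ge\ \mu_0-E-\sqrt{\frac{8\pi}{3}\Big(U-\frac{\mu_0}{t^2}\Big)} .\label{eq:master}
\end{equation}

We also use two experimental inputs.
\begin{description}
\item[Flavor observables] We take the bound $m_{H^\pm}\gtrsim750$ GeV from $B\to X_s\gamma$, as quoted in Ref.~\cite{LLSS}.
\item[Electroweak precision observables] The fit used in Ref.~\cite{EW} has $T=0.01\pm0.12$. Its region $\Delta\chi^2<5.99$ lies within $T<0.31$, whatever the other oblique parameters are.
\end{description}

\section{Phenomenological analyses of the parameter space}\label{sec:ph}

As in Ref.~\cite{LLSS}, we now set $m_H=m_A=m_{H^\pm}=M$. With $\Delta_i=M^2-m_i^2$,
\begin{equation}
xv^2=\xi_{h_S}^2\Delta_{h_S}+\xi_h^2\Delta_h,\qquad yv^2=s_{\alpha_{AS}}^2\Delta_{A_S}.
\end{equation}

\subsection{$\tan\beta$ -- $\alpha_i$}

For $c_{\beta-\alpha}=\alpha_{hS}=0$ we have $xv^2=s_{\alpha_{HS}}^2\Delta_{h_S}$. In terms of $\delta=C-x-\mu$, Eq.~\eqref{eq:lam} becomes
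\begin{equation}
\lambda_1=z+\delta t^2,\quad\lambda_2=z+\delta/t^2,\quad\lambda_3=z+2x+\delta,\quad\lambda_4=-x-y-\delta,\quad\lambda_5=y-x-\delta.\label{eq:al}
\end{equation}
The condition $0\le\lambda_1\le8\pi/3$ gives $-z/t^2\le\delta\le\delta_t\equiv(8\pi/3-z)/t^2$. Equation~\eqref{eq:master} reduces to
\begin{equation}
\max(-x,\ y-x)\le B(t)\equiv\frac12\left[z+\delta_t+\sqrt{\frac{8\pi}{3}\Big(z+\frac{\delta_t}{t^2}\Big)}\,\right].\label{eq:Bt}
\end{equation}
In Case-IV, unitarity also requires $\lambda_3+2\lambda_4-3\lambda_5=z-5y+2\delta\le8\pi$. With $\delta\ge-z$, this gives $-y\le(8\pi+z)/5<5.08$. Hence, for any potential,
\begin{align}
\text{Case-III:}&\qquad-B(t)\le s_{\alpha_{HS}}^2\,\frac{M^2-m_{h_S}^2}{v^2}\le\frac{8\pi}{3},\label{eq:III}\\
\text{Case-IV:}&\qquad-5.08\le s_{\alpha_{AS}}^2\,\frac{M^2-m_{A_S}^2}{v^2}\le B(t).\label{eq:IV}
\end{align}
For $t\ge2$, bounded and unitary potentials reach at least 94\% of each of the four endpoints (Appendix~\ref{app:opt}). The limits on the sines of the angles are therefore optimal to 3\%.

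In the $\mathbb Z_3$ model, $\lambda_5=0$ fixes $\delta=y-x$, and we obtain the stronger necessary condition
\begin{equation}
-\frac{z}{t^2}\le y-x\le\frac{8\pi/3-z}{t^2}.\label{eq:Z3}
\end{equation}
Reference~\cite{LLSS} states the choice $m_\phi=M$. This is the same as $\lambda_5=0$ in Case-III. In Case-IV it means $\delta=0$, and Eq.~\eqref{eq:B} then requires $y\le z$. Equation~\eqref{eq:IV} holds under either prescription.

\begin{table}[h]
\centering
\begin{tabular}{ll|ccccc}
\hline
&$\tan\beta$&2&3&5&7&10\\
&$B(t)$&2.42&1.45&1.05&0.96&0.91\\\hline
Case-III, $m_{h_S}=300$ GeV&any potential&0.961&0.961&0.961&0.961&0.961\\
&$\mathbb Z_3$&0.085&0.057&0.034&0.025&0.017\\
Case-III, $m_{h_S}=1.5$ TeV&any potential&0.302&0.234&0.199&0.190&0.185\\
&$\mathbb Z_3$&0.277&0.185&0.111&0.079&0.056\\
Case-IV, $m_{A_S}=300$ GeV&any potential&0.516&0.400&0.340&0.324&0.316\\
&$\mathbb Z_3$&0.473&0.316&0.190&0.136&0.095\\
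Case-IV, $m_{A_S}=1.5$ TeV&any potential&0.437&0.437&0.437&0.437&0.437\\
&$\mathbb Z_3$&0.050&0.033&0.020&0.015&0.010\\\hline
\end{tabular}
\caption{Upper limits on $|\sin\alpha_{HS}|$ (Case-III) and $|\sin\alpha_{AS}|$ (Case-IV) for $M=800$ GeV, from Eqs.~\eqref{eq:III}--\eqref{eq:Z3}. Entries are rounded up.}\label{tab:lim}
\end{table}

Table~\ref{tab:lim} uses the masses of Fig.~5 in Ref.~\cite{LLSS}. For a 1.5 TeV singlet, the direct limits in that figure depend only weakly on the angle, and leave it essentially free at moderate $\tan\beta$. We find $|\sin\alpha_{HS}|<0.24$ for all $t\ge3$ and $|\sin\alpha_{AS}|<0.44$.

For a 300 GeV $A_S$, the $H\to ZA_S$ limit of Ref.~\cite{LLSS} weakens near $t=8$, and at large $t$ with $|\alpha_{AS}|\simeq\pi/4$. Equation~\eqref{eq:IV} does not depend on decay rates, and it removes $|\sin\alpha_{AS}|>0.34$ for all $t\ge5$. At $t=10$, the $A\to Zh_S$ limit has a gap for $m_{h_S}$ between 350 and 450 GeV. In the $\mathbb Z_3$ model, only $|\sin\alpha_{HS}|<0.019$ survives there.

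\subsection{$\tan\beta$ -- $m_{h_i}$}

Consider maximal mixing with a 300 GeV singlet, as in Fig.~2 of Ref.~\cite{LLSS}. There $A\to Zh_S$ leaves $4<t<10$ open above $M=850$ GeV, and Case-IV behaves similarly.

In Case-IV, Eq.~\eqref{eq:IV} gives $M^2\le(300\text{ GeV})^2+2v^2B(t)$. Thus $M<716$, $618$ and $466$ GeV for $t\ge1.6$, $2$ and $5$, respectively. All of these values are below the flavor bound. This benchmark is excluded for every $M$ and every potential when $t\ge1.6$.

In Case-III, the $\mathbb Z_3$ model has
\begin{equation}
\lambda_1v^2=m_h^2-t^2s_{\alpha_{HS}}^2(M^2-m_{h_S}^2).\label{eq:l1}
\end{equation}
At maximal mixing this is negative for $M>349$ GeV and all $t\ge1$. Together with the flavor bound, the entire plane is excluded in that model. For any potential, Eq.~\eqref{eq:III} gives $M<1051$ GeV, so the open window is finite.

Below 880 GeV the same Case-III spectra do come from consistent potentials with $\lambda_5\ne0$. Take $\delta=0$. Then \eqref{eq:B} and \eqref{eq:S} hold, the largest norm in \eqref{eq:U} is $\|\mathcal X\|=5z+3x$, and
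\begin{equation}
b'=0,\qquad b<x\,\frac{M^2-m_{h_S}^2}{M^2+m_{h_S}^2}.
\end{equation}
At $M=880$ GeV, the left side of \eqref{eq:iii} is below 20.1 and the right side is 21.6. The margin grows as $M$ decreases. These potentials are unitary and absolutely stable at every $\tan\beta$.

With $A_S$ heavy, their $A\to Zh_S$ rate is that of Ref.~\cite{LLSS}. The relevant tree-level couplings are fixed by the angles, and the $h_Shh$ coupling vanishes at alignment \cite{BS}. For a light $h_S$ and a general potential, the direct search thus remains the stronger constraint.

At $M=800$ GeV and maximal mixing, as in Fig.~1 of Ref.~\cite{LLSS}, we also obtain limits on the singlet masses. For any potential and $t\ge2$,
\begin{equation}
m_{h_S}<966\text{ GeV}\quad\text{(Case-III)},\qquad590\text{ GeV}<m_{A_S}<1121\text{ GeV}\quad\text{(Case-IV)}.
\end{equation}
For $t\ge5$ these tighten to $m_{h_S}<876$ GeV and $m_{A_S}>716$ GeV, which closes $H\to ZA_S$.

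Equation~\eqref{eq:l1} also limits the exotic branching fraction. At leading order, with $\beta_t=\sqrt{1-4m_t^2/M^2}$ and $\lambda$ the K\"all\'en function,
\begin{equation}
\Gamma(A\to Zh_S)=\frac{s_{\alpha_{HS}}^2\lambda^{3/2}(M^2,m_{h_S}^2,m_Z^2)}{16\pi v^2M^3}\le\frac{s_{\alpha_{HS}}^2\Delta_{h_S}M}{16\pi v^2},\qquad
\Gamma(A\to t\bar t)=\frac{3m_t^2M\beta_t}{8\pi v^2t^2}.
\end{equation}
In Case-III of the $\mathbb Z_3$ model, $\lambda_1\ge0$ therefore gives
\begin{equation}
\frac{\Gamma(A\to Zh_S)}{\Gamma(A\to t\bar t)}\le\frac{m_h^2}{6m_t^2\beta_t}<0.1\qquad(M\ge750\text{ GeV},\ m_t=173\text{ GeV}),
\end{equation}
for all $\tan\beta$, $m_{h_S}$ and $\alpha_{HS}$. With $A_S$ heavy, the conventional $A$ signals keep at least 90\% of their 2HDM rates. The large relaxation of these limits found in Ref.~\cite{LLSS} cannot occur in this case.

\subsection{$\alpha_i$ -- $\alpha_j$}

We now let all four angles vary. Misalignment can relax Eq.~\eqref{eq:Bt}, so one must return to Eq.~\eqref{eq:master} or to statement (i). For any potential and $m_{h_S}<M$, Eq.~\eqref{eq:univ} bounds the exotic couplings through $\xi_{h_S}^2\Delta_{h_S}\le8\pi v^2/3$ and $s_{\alpha_{AS}}^2\Delta_{A_S}\le8\pi v^2/3$.

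In the $\mathbb Z_3$ model, Eq.~\eqref{eq:lam} gives two exact sum rules,
\begin{align}
\lambda_1v^2&=M^2-\Delta_hc_{hdd}^2-\Delta_{h_S}c_{h_Sdd}^2+\Delta_{A_S}s_{\alpha_{AS}}^2t^2,\label{eq:sr1}\\
\lambda_2v^2&=M^2-\Delta_hc_{huu}^2-\Delta_{h_S}c_{h_Suu}^2+\Delta_{A_S}s_{\alpha_{AS}}^2/t^2.\label{eq:sr2}
\end{align}
Both must lie between $0$ and $8\pi v^2/3$. They turn the measured couplings of $h$ into limits on the exotic couplings. For numerical examples we take $M=800$ GeV and the loose ranges
\begin{equation}
0.8\le|c_{huu}|,\ |c_{hdd}|\le1.2,\qquad\kappa_h^2\ge0.84 .\label{eq:box}
\end{equation}
These ranges are an input, not the result of a fit.

If $m_{h_S}<M\le m_{A_S}$, the last terms of \eqref{eq:sr1} and \eqref{eq:sr2} are non-positive. Using $c_{h_Sdd}-c_{h_Suu}=\xi_{h_S}(t+1/t)$, we find for all angles
\begin{equation}
|c_{Ah_SZ}|\le|\xi_{h_S}|\le\frac{\sqrt{M^2-\Delta_hc_{hdd}^2}+\sqrt{M^2-\Delta_hc_{huu}^2}}{(t+1/t)\sqrt{\Delta_{h_S}}}.
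\end{equation}
For $m_{h_S}=300$ GeV, this is below $1.33/(t+1/t)$.

If $m_{A_S}<M\le m_{h_S}$, the upper limit on $\lambda_1$ gives, again for all angles,
\begin{equation}
|c_{A_SHZ}|\le|s_{\alpha_{AS}}|\le\frac1t\sqrt{\frac{8\pi v^2/3+\Delta_hc_{hdd}^2-M^2}{\Delta_{A_S}}}.
\end{equation}
For $m_{A_S}=300$ GeV, this is below $1.19/t$.

If both singlets are light, their contributions to \eqref{eq:sr1} can cancel. This direction is absent from the one-angle cases, and the $T$ parameter constrains it. For any potential, all angles and $m_{h_S},m_{A_S}\le M$, Appendix~\ref{app:T} shows that
\begin{equation}
16\pi s_W^2m_W^2\,T\ge s_{\alpha_{AS}}^2\xi_{h_S}^2\,\Psi(m_{h_S}^2)-3(m_Z^2-m_W^2)(1-\kappa_h^2)\ln\frac{M^2}{m_h^2},\label{eq:T}
\end{equation}
with $\Psi\ge0$ defined in Eq.~\eqref{eq:Psi}. For $m_{h_S}=m_{A_S}=300$ GeV, $\Psi=3.19\times10^5$ GeV$^2$, and so $T\ge4.2\,s_{\alpha_{AS}}^2\xi_{h_S}^2-0.29(1-\kappa_h^2)$. With \eqref{eq:box} and $T<0.31$,
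\begin{equation}
c_{A_Sh_SZ}^2=s_{\alpha_{AS}}^2\xi_{h_S}^2<0.085 .\label{eq:prod}
\end{equation}

In the $\mathbb Z_3$ model at these masses, \eqref{eq:sr1} gives $-0.44\le t^2s_{\alpha_{AS}}^2-c_{h_Sdd}^2\le1.40$. Since $|\kappa_{h_S}|\le0.4$, it follows for $t\ge5$ that
\begin{equation}
\max(0,|\xi_{h_S}|-0.08)^2-0.018\le s_{\alpha_{AS}}^2\le(|\xi_{h_S}|+0.08)^2+0.056 .
\end{equation}
Combined with \eqref{eq:prod}, this yields $|\xi_{h_S}|<0.60$ and $|s_{\alpha_{AS}}|<0.61$. Maximal singlet mixing is then excluded in both CP sectors, whatever the other angles are.

\section{Conclusions}\label{sec:end}

We determined which masses and mixing angles of the CP-conserving 2HDM+S can arise from a bounded and unitary potential, and which can arise at a global minimum. The conditions apply to all four angles and involve one auxiliary parameter.

In the planes studied in Ref.~\cite{LLSS}, they exclude large regions at moderate $\tan\beta$ that the direct searches leave open. Mixing with a heavy singlet is bounded for every potential. The maximal-mixing $H\to ZA_S$ benchmark is excluded for $\tan\beta\ge1.6$. The corresponding $A\to Zh_S$ benchmark is excluded in the $\mathbb Z_3$ model, but has stable realizations with $\lambda_5\ne0$. For generic mixing, two sum rules and the $T$ parameter limit the exotic couplings without assumptions on the decay patterns.

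The theoretical conditions are imposed at tree level, and loop corrections may move their boundaries. We have only a sufficient condition for unitarity and absolute stability to hold together. A recast of the direct searches with four non-zero angles remains to be done, and it can be restricted to the region found here.

\appendix

\section{Mass matrices}\label{app:mass}

Let $V_2(\Phi_1,\Phi_2)$ be $V$ at $S=v_S$, minus its vacuum value. Renormalizable singlet terms are at most bilinear in the doublets. Hence $V_2$ is a 2HDM potential with the same $\lambda_{1,\dots,5}$, and it is stationary at $(v_1,v_2)$. Its second derivatives are the doublet entries of the full mass matrices. In units of $v^2$,
\begin{gather}
M_{11}=\lambda_1c_\beta^2+\mu s_\beta^2,\qquad M_{22}=\lambda_2s_\beta^2+\mu c_\beta^2,\qquad M_{12}=(\lambda_3+\lambda_4+\lambda_5-\mu)s_\beta c_\beta,\nonumber\\
P=\mu-\lambda_5,\qquad C=\mu-\tfrac12(\lambda_4+\lambda_5).
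\end{gather}
The state $h_i$ has components $c_\beta c_{h_idd}$ along $\rho_1$ and $s_\beta c_{h_iuu}$ along $\rho_2$. Therefore $M_{11}=c_\beta^2D$, $M_{22}=s_\beta^2U$ and $M_{12}=s_\beta c_\beta E$. Solving for the couplings gives Eq.~\eqref{eq:lam}.

If $V$ is bounded below, so is $V_2$, and \eqref{eq:B} follows. At high energy only the quartic vertices contribute to scattering. The 2HDM scattering matrix is then a principal submatrix of the full Hermitian one, so its norm cannot be larger. This gives \eqref{eq:U} and proves the necessity in (i).

Let $Z_k$ be the quartic couplings in the basis $(H_1,H_2)$. The doublet mass entries give $x=-(Z_4+Z_5)/2$ and $y=-(Z_4-Z_5)/2$. In any basis, $Z_3-Z_4$ is an eigenvalue of the scattering matrix. The combinations $Z_3+2Z_4\pm3Z_5$ are its expectation values in the isosinglet states $H_1^\dagger H_2\pm H_2^\dagger H_1$ \cite{GI}. All three lie in $[-8\pi,8\pi]$. Taking differences gives $3|Z_4\pm Z_5|\le16\pi$, which is Eq.~\eqref{eq:univ}.

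\section{Construction of the potentials}\label{app:pot}

Define
\begin{gather}
X_j=|\Phi_j|^2-\tfrac12v_j^2,\qquad Y=\mathrm{Re}\,\Phi_1^\dagger\Phi_2-\tfrac12v_1v_2,\qquad I=\mathrm{Im}\,\Phi_1^\dagger\Phi_2,\nonumber\\
Q=|\Phi_1|^2|\Phi_2|^2-|\Phi_1^\dagger\Phi_2|^2\ge0 .
\end{gather}
To first order in the fluctuations, $X_j=v_j\rho_j$, $Y=(v_2\rho_1+v_1\rho_2)/2$ and $I=-vA_0/2$, where $A_0=s_\beta\eta_1-c_\beta\eta_2$. To second order, $Q=v^2|H^+|^2/2$. For every real $\mu'$,
\begin{align}
V_2={}&\tfrac12\lambda_1X_1^2+\tfrac12\lambda_2X_2^2+(E-\mu+2\mu')X_1X_2+2(\mu-\mu')Y^2\nonumber\\
&+2(P-\mu')I^2+2(C-\mu')Q+\mu'v^2|H_2|^2 .\label{eq:V2}
\end{align}
This generalizes the familiar sum-of-squares form of the 2HDM potential \cite{HHG}. To check it, note that both sides have the quartic couplings \eqref{eq:lam} and the same $m_{12}^2$. Both also vanish and are stationary at the vacuum, which fixes the remaining terms.

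Write the prescribed, positive-definite mass matrices in the bases $(\rho_1,\rho_2;s)$ and $(A_0;a)$ as
\begin{equation}
M_S^2=\begin{pmatrix}M_d&n\\n^T&M_{ss}\end{pmatrix},\qquad M_P^2=\begin{pmatrix}Pv^2&n'\\n'&M_{aa}\end{pmatrix}.
\end{equation}

\paragraph{Sufficiency in (i).} Take
\begin{equation}
V=V_2+s\Big(\frac{n_1X_1}{v_1}+\frac{n_2X_2}{v_2}\Big)-\frac{2n'}{v}aI+\tfrac12M_{ss}s^2+\tfrac12M_{aa}a^2+\epsilon(s^2+a^2)^2 .
\end{equation}
This potential is stationary at the vacuum and has the prescribed mass matrices. If \eqref{eq:B} is strict and $\epsilon>0$, its quartic part is positive, so it is bounded below. No quartic term links the singlet to the doublets. The scattering matrix is thus the 2HDM matrix together with a block of order $\epsilon$, and it is unitary for small $\epsilon$.

\paragraph{Necessity in (ii).} If the vacuum is a global minimum, then $V_2\ge0$ and \eqref{eq:B} holds. Use \eqref{eq:V2} with $\mu'=0$. Reversing the sign of $\langle\Phi_2\rangle$ gives $V_2=2\mu v_1^2v_2^2$, so $\mu\ge0$.

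Next rescale the vacuum fields by $\Phi_1\to\sqrt q\,\Phi_1$ and $\Phi_2\to\Phi_2/\sqrt q$, with $q>0$. Then $Y=I=Q=0$, while $X_2/X_1=-t^2/q$ covers all negative values except one. If $E-\mu>\sqrt{\lambda_1\lambda_2}$, the form $\frac12\lambda_1X_1^2+\frac12\lambda_2X_2^2+(E-\mu)X_1X_2$ is negative on an open set of such ratios. This contradicts $V_2\ge0$, and \eqref{eq:S} follows.

\paragraph{Sufficiency in (ii).} Choose
\begin{equation}
\mu'=\max\Big\{0,\ \tfrac12\big(\mu-E-\sqrt{\lambda_1\lambda_2}\big)\Big\}.
\end{equation}
Equations~\eqref{eq:B} and \eqref{eq:S} give $0\le\mu'\le\min(\mu,P,C)$ and $|E-\mu+2\mu'|\le\sqrt{\lambda_1\lambda_2}$. The form in $X_1,X_2$ and all other terms of \eqref{eq:V2} are then non-negative. Define
\begin{gather}
g=M_d^{-1}n,\qquad\gamma=s_\beta g_1-c_\beta g_2,\qquad\gamma'=\frac{n'}{Pv^2},\qquad\zeta=\frac{\gamma s+i\gamma'a}{v},\nonumber\\
r=M_{ss}-n^Tg>0,\qquad r'=M_{aa}-n'\gamma'>0 .
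\end{gather}
In \eqref{eq:V2}, make the replacements
\begin{gather}
X_j\to X_j+v_jg_js,\qquad Y\to Y+\tfrac12(v_2g_1+v_1g_2)s,\qquad I\to I-\tfrac12v\gamma'a,\nonumber\\
|H_2|^2\to|H_2+\zeta H_1|^2+|\zeta|^2|H_2|^2,
\end{gather}
leave $Q$ unchanged, and add $\frac12rs^2+\frac12r'a^2$. The resulting potential $V_*$ is renormalizable and CP conserving. It is non-negative and vanishes at the vacuum, which is therefore a global minimum.

At quadratic order the replacements act as $\rho\to\rho+gs$ and $A_0\to A_0+\gamma'a$. The neutral mass terms are
\begin{equation}
\tfrac12(\rho+gs)^TM_d(\rho+gs)+\tfrac12rs^2+\tfrac12Pv^2(A_0+\gamma'a)^2+\tfrac12r'a^2,
\end{equation}
which reproduce $M_S^2$ and $M_P^2$. The charged mass is unchanged. The only new quartic terms are
\begin{equation}
(bs^2+b'a^2)(|\Phi_1|^2+|\Phi_2|^2),\qquad b=\mu'\gamma^2,\qquad b'=\mu'\gamma'^2,\label{eq:portal}
\end{equation}
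and they respect $\Phi_1\to-\Phi_1$.

\paragraph{Proof of (iii).} The terms \eqref{eq:portal} give elastic singlet--doublet amplitudes $2b$ and $2b'$. They also couple the normalized states $ss$ and $aa$ to the two states of the block $\mathcal X$, which becomes
\begin{equation}
\begin{pmatrix}\mathcal X&G\\G^T&0\end{pmatrix},\qquad G=2\begin{pmatrix}b&b'\\b&b'\end{pmatrix},\qquad\|G\|^2=8(b^2+b'^2).
\end{equation}
The norm of this matrix is at most $\frac12\|\mathcal X\|+\big(\frac14\|\mathcal X\|^2+\|G\|^2\big)^{1/2}$, which does not exceed $8\pi$ under \eqref{eq:iii}. That condition also gives $2b,2b'\le4\sqrt2\,\pi<8\pi$. The other blocks are unchanged.

\section{Optimality of the limits}\label{app:opt}

We use Eq.~\eqref{eq:al} and statement (i). For Case-III with $x\ge0$, take $\delta=0$. Then \eqref{eq:B} is strict, and the largest norm in \eqref{eq:U} is $5z+3x$. All $x\le7.94$ are realized. For Case-IV with $y\le0$, the choice $\delta=0$ again makes \eqref{eq:B} strict. The largest norm is $\max(z+5|y|,\,5z+|y|)$, so all $|y|\le4.97$ are realized.

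For the other two endpoints, let $t\ge2$ and $\delta=0.95\,\delta_t$. Let $(x,y)=(-k,0)$ or $(0,k)$, with $0\le k\le0.95\,B(t)$. The function
\begin{equation}
f(\delta)=z+\delta+\sqrt{(z+\delta t^2)(z+\delta/t^2)}
\end{equation}
is concave, with $f(0)=2z$ and $f(\delta_t)=2B$. Hence $f(\delta)>2k$. Together with $\sqrt{\lambda_1\lambda_2}\ge z+\delta$, this makes \eqref{eq:B} strict.

For $t\ge2$ we have $\delta<1.93$, $k<2.3$, $8\pi-3\lambda_1>1.2$ and $8\pi-3\lambda_2>22.8$. Also $|2\lambda_3+\lambda_4|=|2z+3x-y+\delta|<4.5$, since $3B-\delta_t$ decreases with $t$ and is below 5.21 at $t=2$. As $4.5^2<1.2\times22.8$, we get $\|\mathcal X\|<8\pi$. The remaining norms in \eqref{eq:U} are below 20. All these points are therefore realized.

In Case-IV with $t\ge3$ and $M\ge750$ GeV, the same points are also absolutely stable. Condition \eqref{eq:S} holds because $\mu>0>E$. The portal couplings satisfy $b=0$ and $b'\le P\gamma'^2\le y<1.4$. Finally $|2\lambda_3+\lambda_4|<1.4$ gives $8\pi-\|\mathcal X\|>1.1$, so \eqref{eq:iii} holds.

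\section{The $T$ parameter}\label{app:T}

Let $F(p,q)=\frac12(p+q)-\frac{pq}{p-q}\ln\frac pq$ and $J(q)=F(m_Z^2,q)-F(m_W^2,q)$. For $m_A=m_{H^\pm}=M$, the one-loop result of Ref.~\cite{GLOO}, given for this model in Eq.~(3.2) of Ref.~\cite{EW}, reduces to
\begin{gather}
16\pi s_W^2m_W^2\,T=s_{\alpha_{AS}}^2\sum_i\xi_i^2\,\Psi(m_{h_i}^2)+3\sum_i\kappa_i^2\big[J(m_{h_i}^2)-J(m_h^2)\big],\nonumber\\
\Psi(p)=F(M^2,p)+F(M^2,m_{A_S}^2)-F(p,m_{A_S}^2).\label{eq:Psi}
\end{gather}
Write $\ln(p/q)/(p-q)=\int_0^1dw/[wp+(1-w)q]$, differentiate, and substitute $\omega=wp/[wp+(1-w)q]$. This gives
\begin{equation}
K\equiv-\partial_p\partial_qF=\int_0^1\frac{2pq\,w(1-w)\,dw}{[wp+(1-w)q]^3}=\int_0^1\frac{2\omega(1-\omega)\,d\omega}{\omega q+(1-\omega)p},\qquad0<K\le\frac1q .
\end{equation}
For masses not above $M$, it follows that
\begin{gather}
\Psi(m_{h_i}^2)=\int_{m_{h_i}^2}^{M^2}\!dp\int_{m_{A_S}^2}^{M^2}\!dq\,K\ge0,\\
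J(m_{h_i}^2)-J(m_h^2)=-\int_{m_W^2}^{m_Z^2}\!dp\int_{m_h^2}^{m_{h_i}^2}\!dq\,K\ge-(m_Z^2-m_W^2)\ln\frac{M^2}{m_h^2}.
\end{gather}
Keeping only the $h_S$ term of the first sum in \eqref{eq:Psi}, and using $\kappa_H^2+\kappa_{h_S}^2=1-\kappa_h^2$ in the second, gives Eq.~\eqref{eq:T}.

\end{document}
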